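\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\kO}{\mathcal O}
\newcommand{\kL}{\mathcal L}
\newcommand{\kT}{\mathcal T}
\newcommand{\kI}{\mathcal I}
\newcommand{\kR}{\mathcal R}
\newcommand{\kA}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}

\title{On the slow passage through a Hopf in $\R^3$:\\
A sharp condition for the splitting formula and the maximal delay}
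\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the exponentially small splitting of slow manifolds at a delayed Hopf bifurcation in real-analytic systems in $\R^3$. Let $\lambda(\mu)$ and $\nu(\mu)$ be the two eigenvalues, continued to complex values of the slow variable $\mu$. Christensen and Kristiansen recently obtained an asymptotic formula for the splitting when the layer problem is linear and $\lambda$ has a simple zero. They need three global assumptions on the set where $\lambda/\nu$ is real, including the absence of contact points. We replace all three by one weaker condition: $\lambda/\nu$ omits $[1,\infty)$ in the region below the Stokes lines of the zero. If the eigenvalues are non-real on the real side of this region, the condition is also necessary: whenever it fails, some analytic perturbation has an exponentially larger splitting. Our formula further covers zeros of any order, nonlinear layer problems, and the generic case of a complex fold of the critical manifold. As a corollary, we locate the maximal delay up to an error $\kO(\eps)$. The proof applies Stokes' theorem to approximate solutions that are not holomorphic.
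\end{abstract}

\section{Introduction}
We study slow-fast systems with two real fast variables and one slow variable $\mu$, where $\mu'=\eps$ and $0<\eps\ll1$. In complex coordinates $\zeta=(z,w)$ centered on the critical manifold, they take the form
\begin{equation}\label{sys}
\begin{aligned}
\eps\frac{dz}{d\mu}&=\lambda(\mu)z+P(z,w,\mu)+\eps F(z,w,\mu,\eps),\\
\eps\frac{dw}{d\mu}&=\nu(\mu)w+Q(z,w,\mu)+\eps G(z,w,\mu,\eps),
\end{aligned}
\end{equation}
with $P,Q=\kO(|\zeta|^2)$. Write $u^*(\mu)=\overline{u(\overline\mu)}$. The system is real in the sense that $\nu=\lambda^*$, $Q(z,w,\mu)=\overline{P(\overline w,\overline z,\overline\mu)}$, and $G$ is related to $F$ in the same way. Real solutions have $w=\overline z$ for real $\mu$. We put $\lambda=\alpha-\ii\beta$ and $\nu=\alpha+\ii\beta$. The Hopf bifurcation occurs at $\mu=0$, where $\alpha$ changes sign and $\beta\ne0$.

Shishkova \cite{Sh} and Neishtadt \cite{N87} showed that the loss of stability in such systems is delayed. The maximal delay is governed by the exponentially small distance between the attracting and the repelling slow manifold \cite{DD}. This distance was computed by blowup for a scalar linear model in \cite{HKSW}. Christensen and Kristiansen \cite{CK} computed it for \eqref{sys} with $P=Q=0$, under global assumptions on $\lambda$. They left two cases open: systems with contact points, and the generic systems of \cite{N26}, whose critical manifold has a fold at a complex value of $\mu$. We treat both, and we determine which global assumption is needed.

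\subsection{Problem description}
Let $\mu_s<0<\mu_u$, and let $\kL$ be a simple arc from $\mu_s$ to $\mu_u$ which, apart from its ends, lies in the open upper half-plane. Fix a non-real point $\mu_*\in\kL$. Let $T$ be the closed region bounded by $\kL$ and $[\mu_s,\mu_u]$, and let $K$ be the union of $T$ and its mirror image in the real axis. We assume the following.
\begin{itemize}
\item[(H1)] For each $\mu\in K\setminus\{\mu_*,\overline{\mu_*}\}$, the functions in \eqref{sys} are holomorphic near $(0,0,\mu,0)$, and $\lambda(\mu)\nu(\mu)\neq0$. Moreover, $\mu\alpha(\mu)>0$ on $[\mu_s,\mu_u]\setminus\{0\}$.
\item[(H2)] There are integers $1\le p<q$ such that, with $y$ a branch of $(\mu-\mu_*)^{1/p}$ on $T$, the functions
\[
y^{p-q}\lambda,\quad \nu,\quad y^{p-q+1}P,\quad Q,\quad y^{p-1}F,\quad y^{p-1}G
\]
extend holomorphically to a neighborhood of $(z,w,y,\eps)=0$. The first two are non-zero at $y=0$.
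\item[(H3)] The function $\sigma(\mu):=\int_{\mu_*}^\mu\lambda(s)\,ds$ satisfies $\re\sigma=0$ on $\kL$.
\end{itemize}
Assumption (H2) includes three situations.
\begin{itemize}
\item[(I)] The system is holomorphic at $\mu_*$, $P=Q=0$, $\nu(\mu_*)\ne0$, and $\lambda$ has a zero of order $m\ge1$. Here $(p,q)=(1,m+1)$.
\item[(II)] The system is holomorphic at $\mu_*$, $P$ and $Q$ are arbitrary, $\nu(\mu_*)\ne0$, and $\lambda$ has a simple zero. Here $(p,q)=(1,2)$.
\item[(III)] The critical manifold has a nondegenerate fold at $\mu_*$. Here $(p,q)=(2,3)$, see Appendix~\ref{app}.
\end{itemize}

The setting of \cite{CK} is (I) with $m=1$. Their assumptions (A1)--(A3) give (H1)--(H3), with $\kL$ formed by two separatrices of the saddle $\mu_*$ of $\dot\mu=-\ii\overline{\lambda(\mu)}$. In addition, they make three assumptions on the set $\mathcal C$ where $\overline\lambda\nu$ is real:
\begin{itemize}
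\item[(B1)] $\mathcal C$ contains a regular arc $\mathcal C_*$ from $\overline{\mu_*}$ through $0$ to $\mu_*$.
\item[(B2)] $\mathcal C_*$ has no contact with the level curves of $\re\sigma$.
\item[(B3)] $\mathcal C$ has no other part in the region bounded by $\kL$ and the real axis.
\end{itemize}
We use only the following condition in their place:
\begin{itemize}
\item[(N)] $\lambda(\mu)/\nu(\mu)\notin[1,\infty)$ for all $\mu\in T\setminus\kL$.
\end{itemize}
On the interval $(\mu_s,\mu_u)$, condition (N) just says that $\beta\ne0$.

\subsection{Main results}
An \emph{attracting slow manifold} $\xi^a=(z^a,\overline{z^a})$ is any family of real solutions that is $\kO(\eps)$ on a fixed real neighborhood of $\mu_s$. A \emph{repelling slow manifold} $\xi^r=(z^r,\overline{z^r})$ is defined in the same way near $\mu_u$. Both extend to $\mu=0$ by Lemma~\ref{approx}, and we set $\Delta(\mu,\eps)=z^a-z^r$.

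Let $\gamma=1/q$. We will see that $\re\sigma\le0$ on $T$, and powers of $-\sigma$ always refer to the principal branch. With all functions evaluated at $(0,0,\mu,0)$, define
\begin{equation}\label{consts}
\begin{gathered}
a_0=\lim\frac{\sigma F}{(-\sigma)^\gamma\lambda},\qquad
a_2=\lim\frac{(-\sigma)^\gamma\,\partial_z^2P}{2\lambda},\qquad \kappa=a_0a_2,\\
g=\partial_zF-\frac{F\,\partial_z^2P}{\lambda}-\frac{G\,\partial_z\partial_wP}{\nu},\qquad
J=\lim\,(-\sigma)^{-2\kappa}\exp\Big(-\int_0^\mu g(s)\,ds\Big).
\end{gathered}
\end{equation}
The limits are taken as $\mu\to\mu_*$ in $T$. We show in Section~\ref{local} that they exist and that $J\neq0$.

\begin{theorem}\label{main}
Assume (H1)--(H3) and (N). Then $\re\int_0^{\mu_*}\lambda\,d\mu>0$, and for every choice of slow manifolds
\begin{equation}\label{formula}
\Delta(0,\eps)=\eps^{\gamma+2\kappa}\exp\Big(-\frac1\eps\int_0^{\mu_*}\lambda(\mu)\,d\mu\Big)\big(W+\kO(\eps^\gamma)\big),
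\qquad
W=\frac{2\pi\ii\,a_0J}{\Gamma(1-\kappa)\,\Gamma(1-\gamma-\kappa)}.
\end{equation}
\end{theorem}

In cases (I) and (II), write $\lambda=\lambda_0(\mu-\mu_*)^m+\cdots$ and $F_0=F(0,0,\mu_*,0)$. Let $\e^{\ii\theta_*}$ be the direction of the inner bisector of the corner of $T$ at $\mu_*$.

\begin{corollary}\label{cases}
The constants in \eqref{formula} are as follows.
\begin{itemize}
\item[(I)] $\gamma=\frac1{m+1}$, $\kappa=0$, and
\[
W=\frac{2\pi\ii\gamma\,\e^{\ii\theta_*}F_0}{\Gamma(1-\gamma)\,(\gamma|\lambda_0|)^\gamma}\exp\Big(-\int_0^{\mu_*}\partial_zF(0,0,\mu,0)\,d\mu\Big).
\]
\item[(II)] $\gamma=\frac12$, $\kappa=F_0\,\partial_z^2P(0,0,\mu_*)/(4\lambda_0)$, and
\[
W=\ii\e^{\ii\theta_*}\sqrt{\frac{2\pi}{|\lambda_0|}}\;\frac{F_0J}{4^\kappa\,\Gamma(1-2\kappa)}.
\]
\item[(III)] $\gamma=\frac13$, $\kappa=-\frac16$, and $W=6\ii a_0J\neq0$. In particular, $\eps^{\gamma+2\kappa}=1$.
\end{itemize}
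\end{corollary}

\begin{remark}
In case (I) with $m=1$, the modulus of the leading term agrees with the main theorem of \cite{CK}. Our phase factor is $\ii\e^{\ii\theta_*}=\pm\e^{-\ii\arg(\lambda_0)/2}$, whereas $\pm\e^{-3\ii\arg(\lambda_0)/2}$ is stated there. The former can be checked on $\lambda=\lambda_0\mu-\ii$ and $F\equiv1$, where the solutions bounded at $\mp\infty$ give exactly
\[
\Delta(0,\eps)=\int_\R\e^{-(\lambda_0s^2/2-\ii s)/\eps}ds=\sqrt{2\pi\eps/\lambda_0}\;\e^{-1/(2\lambda_0\eps)}.
\]
\end{remark}

Our second result shows that even the exponential rate in \eqref{formula} can be wrong without (N).

\begin{theorem}\label{sharp}
Let $\lambda$ be holomorphic near $K$, let $\lambda$ and $\nu$ satisfy (H1)--(H3), and let $\beta\ne0$ on $[\mu_s,\mu_u]$. Suppose that (N) fails. Then there are $c>0$ and functions $F_1,F_2$, holomorphic near $K$ and with $F_1(\mu_*)\neq0$, such that \eqref{sys} with $P=Q=0$ and $F=F_1(\mu)+F_2(\mu)w$ satisfies
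\[
\limsup_{\eps\to0}\;|\Delta(0,\eps)|\exp\Big(\frac1\eps\Big(\re\int_0^{\mu_*}\lambda\,d\mu-c\Big)\Big)=\infty
\]
for every choice of slow manifolds.
\end{theorem}

Thus, in case (I) with $\beta\neq0$ on $[\mu_s,\mu_u]$, \emph{the splitting formula holds for all $F$ if and only if (N) holds}. Next we compare (N) with earlier hypotheses.

\begin{proposition}\label{compare}
\begin{itemize}
\item[(a)] The assumptions (A1)--(A3), (B1)--(B3) of \cite{CK} imply that $\lambda/\nu\notin(0,\infty)$ on $T\setminus\kL$, and hence (N).
\item[(b)] The same conclusion holds under (H1)--(H3) if $\inte K$ is covered by curves $s\mapsto\mu(s)$, with $\mu(-s)=\overline{\mu(s)}$, that are transverse to the level curves of $\re\sigma$.
\item[(c)] For $\lambda=\lambda_0\mu-\ii$, the conditions on $\lambda$ in (H1)--(H3) and (N) hold whenever $\re\lambda_0>0$.
\item[(d)] Let $\lambda=(\mu-\ii)\exp(\delta_n\e^{\ii n\mu})$ with $0<\delta_n\le\e^{-n/2}$ and $n$ large. Then the conditions on $\lambda$ in (H1)--(H3) hold, and $\beta\ne0$ on $[\mu_s,\mu_u]$. For $\delta_n=\e^{-n/2}$, (N) fails. For $\delta_n=50\e^{-n}$, (N) holds although $\lambda/\nu$ takes positive values in $\inte T$.
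\end{itemize}
\end{proposition}

For comparison with (c), the theorem of \cite{CK} applies to $\lambda=\lambda_0\mu-\ii$ only if $\re\lambda_0>\sqrt3\,|\im\lambda_0|$, because (B2) fails otherwise. Finally, we obtain the maximal delay.

\begin{corollary}\label{delay}
Assume (H1)--(H3), (N) and $W\neq0$, and fix $\delta>0$ small enough. For all small $\eps$ there is a first $\mu_\delta>0$ with $|\Delta(\mu_\delta,\eps)|=\delta$, and
\[
\mu_\delta=\mu_u+\frac{\gamma+2\re\kappa}{\alpha(\mu_u)}\,\eps\log\frac1\eps+\kO(\eps).
\]
In the fold case (III), this gives $\mu_\delta=\mu_u+\kO(\eps)$.
\end{corollary}

To prove Theorem~\ref{main}, we construct two exact solutions near $\mu_*$ and compute their difference. We glue them into one smooth approximate solution, whose failure to solve \eqref{sys} is a $1$-form $\omega$. Condition (N) allows us to correct this function until $\omega$ is, throughout $T$, no larger than the expected splitting. The splitting is then, to leading order, an integral of $\e^{-\sigma/\eps}\omega$ along the real axis. Stokes' theorem moves this integral to a curve passing close to $\mu_*$, where $\omega$ is known.

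\subsection{Discussion}
The proofs in \cite{N87,CK,N26} continue exact solutions into the complex plane, and so does Callot's method of reliefs \cite{Ca}, see also \cite{Be}. This requires paths along which the fast variables do not grow, and it is one source of the global hypotheses. We use $\xi^a$ and $\xi^r$ only for real $\mu$, so contact points play no role.

The closest result in case (III) is the main theorem of Neishtadt \cite{N26}. It locates the maximal delay up to $\kO(\eps|\log\eps|)$ under a transversality hypothesis of the type in Proposition~\ref{compare}(b). That theorem allows any number of fast and slow variables, whereas we work in $\R^3$. In this dimension, Theorem~\ref{main} gives the splitting itself, and Corollary~\ref{delay} removes the logarithm. By Proposition~\ref{compare}(d), condition (N) is strictly weaker than the hypotheses in (a) and (b). If $W=0$, our formula is only an upper bound.

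Several tools are borrowed. The blowup at $\mu_*$ is in the spirit of \cite{HKSW,CK}. The comparison of two special solutions of a Riccati equation is central to \cite{N26}, and Gamma function formulas for the Stokes constants of such equations are classical, see \cite{MR}. Lemma~\ref{approx} uses the iteration with $\kO(1/\eps)$ steps of \cite{N84}. Working with smooth functions that are almost holomorphic is an idea familiar from pseudoanalytic extensions \cite{Dy}. Section~\ref{secsharp} uses Cauchy--Heine integrals \cite{Ba}.

\subsection{Outline}
Section~\ref{basic} collects basic properties. Section~\ref{local} contains the analysis near $\mu_*$, and Section~\ref{global} constructs the global approximate solution. Theorem~\ref{main} is proved in Section~\ref{diff}. Sections~\ref{secsharp}, \ref{seccompare} and \ref{seccor} contain the proofs of Theorem~\ref{sharp}, Proposition~\ref{compare} and the corollaries.

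\section{Basic properties}\label{basic}
Throughout, (H1)--(H3) hold and $\eps$ is small. The letters $c,C$ denote positive constants independent of $\eps$. We write \eqref{sys} as $\eps\zeta'=f(\zeta,\mu,\eps)$, put $A=\operatorname{diag}(\lambda,\nu)$, and extend $\sigma$ to $K$ as a primitive of $\lambda$.

\begin{lemma}\label{geom}
Suppose that $\beta\neq0$ on $(\mu_s,\mu_u)$. Then $h:=-\re\sigma$ is positive on $T\setminus\kL$, $\im\sigma$ decreases strictly along $\kL$ from $\mu_s$ to $\mu_u$, and $\beta>0$ on $(\mu_s,\mu_u)$. The curve $\sigma([\mu_s,\mu_u])$ is a graph over the segment $\sigma(\kL)\subset\ii\R$, and $\sigma$ maps $T$ homeomorphically onto the region between them.
\end{lemma}
\begin{proof}
On the real segment, $h'=-\alpha$ and $h(\mu_s)=h(\mu_u)=0$. So $h>0$ on $(\mu_s,\mu_u)$, and also in $\inte T$ by the maximum principle. The map $\sigma$ is locally conformal along $\kL\setminus\{\mu_*\}$. It sends $T$, which lies to the right of $\kL$, into the left half-plane. Hence $\im\sigma$ decreases along $\kL$. Since $(\im\sigma)'=-\beta$ on the real axis, it follows that $\beta>0$ and that $\sigma$ is injective on $\partial T$. The argument principle gives the last claim.
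\end{proof}

Extend $h$ to $K$ by $h(\overline\mu)=h(\mu)$. For $0<t<h(0)$, set $K_t=\{h\ge t\}$ and $T_t=T\cap K_t$. Then $K_t$ is a compact subset of $\inte K$. The boundary of $T_t$ consists of a real segment $[\mu_s^t,\mu_u^t]\ni0$ and an arc $\kL_t$ from $\mu_s^t$ to $\mu_u^t$. In the coordinate $\sigma$, this arc is a vertical segment directed downwards.

By a \emph{slow solution} near a compact set we mean a family of holomorphic solutions of \eqref{sys} that is $\kO(\eps)$ on a fixed neighborhood of that set. Solutions are the fixed points of
\[
\kT\zeta=A^{-1}\big(\eps\zeta'-(P,Q)-\eps(F,G)\big),
\]
because $\eps\zeta'-f(\zeta)=A(\kT\zeta-\zeta)$.

\begin{lemma}\label{approx}
Let $\Sigma\subset K\setminus\{\mu_*,\overline{\mu_*}\}$ be compact and contain $[\mu_s,\mu_u]$. On a neighborhood of $\Sigma$ there is a holomorphic function $\zeta^0=\kO(\eps)$ with the following properties.
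\begin{itemize}
\item[(i)] $\eps(\zeta^0)'-f(\zeta^0)=\kO(\e^{-c/\eps})$.
\item[(ii)] Any slow solution near a compact set $\Sigma'\subset\Sigma$ is exponentially close to $\zeta^0$ near $\Sigma'$.
\item[(iii)] $\xi^a$ extends to $[\mu_s,0]$ and $\xi^r$ extends to $[0,\mu_u]$. There they are exponentially close to $\zeta^0$.
\end{itemize}
Moreover, $\kT^4(0)$, $\zeta^0$ and all slow solutions equal $\kT^3(0)+\kO(\eps^4)$, locally uniformly.
\end{lemma}
\begin{proof}
Let $\|\cdot\|_r$ be the supremum over the $r$-neighborhood of $\Sigma$. Fix $r_0$ small and $C_0$ with $\|\kT(0)\|_{r_0}\le C_0\eps/2$. For holomorphic $\zeta,\hat\zeta$ bounded by $C_0\eps$, Cauchy's estimate gives
\begin{equation}\label{lip}
\|\kT\zeta-\kT\hat\zeta\|_{r-d}\le C\eps(1+d^{-1})\|\zeta-\hat\zeta\|_r,\qquad 0<d<r\le r_0.
\end{equation}
For $d=4C\eps$ the factor is at most $\frac12$. So the iterates $\kT^j(0)$ remain bounded by $C_0\eps$, and $\zeta^0=\kT^n(0)$ with $n=\lfloor r_0/(2d)\rfloor$ satisfies (i). For (ii), write $\zeta-\zeta^0=\kT^j\zeta-\kT^j\kT^{n-j}(0)$ with $j=\lfloor c/\eps\rfloor$ and $c$ small, and apply the same estimate on neighborhoods of $\Sigma'$. The last claim follows from \eqref{lip} with $d$ fixed.

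For (iii), let $u=|\xi^a-\zeta^0|$. As long as $\xi^a=\kO(\eps)$, we have $u'\le(\alpha/\eps+C)u+C\eps^{-1}\e^{-c/\eps}$. Starting slightly to the left of $\mu_s$, where $\alpha<0$, we find that $u(\mu_s)$ is exponentially small. It remains so on $[\mu_s,0]$, where $\alpha\le0$. For $\xi^r$ we integrate backwards.
\end{proof}

\begin{lemma}\label{nf}
Assume (N). On $\inte K$ there is an affine change of coordinates, holomorphic in $\mu$,
\begin{equation}\label{change}
\zeta=\kT^3(0)+\eps^2\big(I+\eps A_2(\mu)\big)\operatorname{diag}\big(\e^{\int_0^\mu g},\e^{\int_0^\mu g^*}\big)\tilde\zeta,
\end{equation}
which brings \eqref{sys} into the form
\begin{equation}\label{normal}
\tilde\zeta'=\eps^{-1}A\tilde\zeta+\eps H(\tilde\zeta,\mu,\eps).
\end{equation}
On each compact subset of $\C^2\times\inte K$, the function $H$ is holomorphic and uniformly bounded for small $\eps$.
\end{lemma}
\begin{proof}
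Put $\zeta=\kT^3(0)+\eps^2u$. We have $\kT^3(0)=-\eps(F/\lambda,G/\nu)+\kO(\eps^2)$, and this function solves \eqref{sys} up to $\kO(\eps^4)$. Hence $\eps u'=(A+\eps A_1(\mu))u+\kO(\eps^2)$, where $A_1$ has diagonal entries $g$ and $g^*$. By (N) and symmetry, $\lambda\ne\nu$ in $\inte K$. So there is an off-diagonal matrix $A_2$ with $A_1+[A,A_2]=\operatorname{diag}(g,g^*)$. This gives \eqref{normal}.
\end{proof}

\section{Blowup and the splitting near $\mu_*$}\label{local}
By (H2), $x=(-\sigma)^\gamma$ equals $y$ times a holomorphic function of $y$ that is non-zero at $y=0$. We use $x$ as a local coordinate. The functions $xP/\lambda$, $\sigma F/(x\lambda)$, $Q$ and $x^{q-2}G$ are holomorphic at $x=0$. In particular, the limits $a_0$ and $a_2$ exist. We put
\[
z=xz_1,\qquad w=x^2w_1,\qquad \tau=\sigma/\eps,\qquad \rho=\nu/\lambda.
\]
Then $\eps=-x^q/\tau$, $dx/d\tau=\gamma x/\tau$ and $1/\rho=\kO(x)$. System \eqref{sys} becomes
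\begin{equation}\label{blow}
\frac{dz_1}{d\tau}=z_1+a_2z_1^2+\frac{a_0-\gamma z_1}{\tau}+xR_1,\qquad
\frac{dw_1}{d\tau}=\rho\,(w_1+R_2),
\end{equation}
where
\[
xR_1=\frac{P}{x\lambda}-a_2z_1^2+\frac1\tau\Big(\frac{\sigma F}{x\lambda}-a_0\Big),\qquad
R_2=\frac{Q}{x^2\nu}-\frac1\tau\Big(\frac{x^{q-2}G}{\nu}+\frac{2\gamma w_1}{\rho}\Big).
\]
Both $R_j$ are holomorphic functions of $(z_1,w_1,x,1/\tau)$ near the origin of $\C^4$, and
\begin{equation}\label{quad}
R_j(z_1,w_1,x,0)=\kO(|z_1|^2+|w_1|^2).
\end{equation}
In this section a prime denotes $d/d\tau$.

\subsection{The Riccati equation}
Let $U(a,b,\tau)$ be Tricomi's solution of Kummer's equation $\tau U''+(b-\tau)U'-aU=0$. We use the following facts \cite[\S\S13.2, 13.3, 13.7]{DLMF}. The function $U$ is entire in $a$, and $U'=-aU(a+1,b+1,\tau)$. As $\tau\to\infty$ with $|\arg\tau|\le5\pi/4$, we have $U=\tau^{-a}(1+\kO(1/\tau))$. For $b\notin\mathbb Z$,
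\begin{equation}\label{conn}
U=\frac{\Gamma(1-b)}{\Gamma(1+a-b)}\,{}_1F_1(a;b;\tau)+\frac{\Gamma(b-1)}{\Gamma(a)}\,\tau^{1-b}\,{}_1F_1(1+a-b;2-b;\tau).
\end{equation}
For large $|\tau|$ and $|\arg\tau|\le5\pi/4$, define
\[
Z(\tau)=-a_0\frac{U(1-\kappa,1+\gamma,\tau)}{U(-\kappa,\gamma,\tau)}=-\frac{a_0}{\tau}+\kO(\tau^{-2}).
\]
Let $Z^s,U^s$ be the branches of $Z$ and $U(-\kappa,\gamma,\cdot)$ with $\arg\tau>0$, and let $Z^u,U^u$ be the branches with $\arg\tau<0$.

\begin{lemma}\label{ric}
The function $Z$ solves $Z'=Z+a_2Z^2+(a_0-\gamma Z)/\tau$. For large $|\tau|$ and $|\arg(-\tau)|\le\pi/4$, we have
\[
Z^s-Z^u=S\,E(\tau),\qquad S=\frac{2\pi\ii\,a_0}{\Gamma(1-\kappa)\Gamma(1-\gamma-\kappa)},
\]
where $E=(-\tau)^{-\gamma-2\kappa}\e^\tau(1+\kO(1/\tau))$ and $E'/E=1-\gamma/\tau+a_2(Z^s+Z^u)$.
\end{lemma}
\begin{proof}
Put $E=(-\tau)^{-\gamma}\e^\tau/(U^sU^u)$. Since $U'/U=-a_2Z$ for $U=U(-\kappa,\gamma,\cdot)$, both claims on $E$ hold. For the remaining claims we may assume $a_2\neq0$, by continuity in $a_2$. The Riccati equation then follows from Kummer's equation.

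The functions $M_1={}_1F_1(-\kappa;\gamma;\tau)$ and $M_2=(-\tau)^{1-\gamma}{}_1F_1(1-\gamma-\kappa;2-\gamma;\tau)$ satisfy $M_1M_2'-M_1'M_2=(\gamma-1)(-\tau)^{-\gamma}\e^\tau$. Inserting $\tau^{1-\gamma}=\e^{\pm\ii\pi(1-\gamma)}(-\tau)^{1-\gamma}$ into \eqref{conn} gives
\[
(U^s)'U^u-(U^u)'U^s=\frac{2\ii\sin(\pi\gamma)\Gamma(1-\gamma)\Gamma(\gamma)}{\Gamma(-\kappa)\Gamma(1-\gamma-\kappa)}(-\tau)^{-\gamma}\e^\tau .
\]
The numerator equals $2\pi\ii$. Now divide by $-a_2U^sU^u$ and use $1/\Gamma(-\kappa)=-a_0a_2/\Gamma(1-\kappa)$.
\end{proof}

\subsection{Two local solutions}
\begin{lemma}\label{exist}
There are $\phi_0,c,C>0$ such that \eqref{blow} has a holomorphic solution
\[
z_1^s=Z^s+xv^s,\quad w_1^s,\qquad\text{with}\quad |v^s|+|w_1^s|\le C/|\tau|,
\]
on the set $C\eps\le|\sigma|\le c$, $\frac\pi2-\phi_0\le\arg\sigma\le\pi+\phi_0$. There is a solution $z_1^u=Z^u+xv^u$, $w_1^u$ with the same bound on the mirror image of this set in the real $\sigma$-axis. In both cases $x$ is continued from $T$.
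\end{lemma}
\begin{proof}
We treat the first solution. The second is obtained by reflecting the domain. With $z_1=Z^s+xv$, the equations are
\begin{equation}\label{vw}
v'=v+N_1,\quad w_1'=\rho(w_1+N_2),\qquad N_1=\Big(2a_2Z^s+a_2xv-\frac{2\gamma}\tau\Big)v+R_1,\quad N_2=R_2 .
\end{equation}

\emph{The domain.} Let $\theta=p/q\in(0,1)$ and use the coordinate $X=\sigma^\theta$, which is a constant multiple of $x^p$. Then $\nu\,d\mu/dX=n_0+\kO(x)$ with $n_0\ne0$. Take $\phi_0$ small, $\phi_1=\frac\pi2-\phi_0$, $\phi_2=\pi+2\phi_0$, and $\psi$ close to $-\frac{3\pi}4(1-\theta)$. Then $\theta\phi_2<\psi+\pi<\theta\phi_1+\pi$. Hence, for $R$ large and $r$ small, there is a triangle with vertices
\[
X_0=(R\eps)^\theta\e^{\ii\theta\phi_1},\qquad X_1=r^\theta\e^{\ii\theta\phi_1},\qquad X_2,
\]
such that $\arg(X_2-X_0)=\theta\phi_2$ and $\arg(X_1-X_2)=\psi$. Its angles do not depend on $R$, $r$ or $\eps$. On it we have $\phi_1\le\arg\sigma\le\phi_2$ and $R\eps\le|\sigma|\le Cr$, and it contains a set of the form in the statement. We choose $\phi_0$ and $\psi$ so that $\re(n_0X)$ is not constant on any side.

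\emph{The paths.} From any point of the triangle, move in the direction $\e^{\ii\psi}$ to the side $[X_0,X_1]$, and then along this side to $X_1$. On the first piece, $\arg d\tau=\psi+(1-\theta)\arg\sigma\in[-\frac\pi3,\frac\pi3]$. On the second, $\arg d\tau=\phi_1$. So $\re d\tau\ge c|d\tau|$ on this path. As a second path, take the segment to the vertex where $\re(n_0X)$ is largest. Since $\rho\,d\tau=\eps^{-1}\nu\,d\mu$, we have $\re(\rho\,d\tau)\ge c|\rho\,d\tau|$ on it if $r$ is small. We may also assume that $|\rho|\ge1$.

\emph{The fixed point.} Consider the equations
\[
v(\tau)=-\int_\tau\e^{\tau-\tau'}N_1\,d\tau',\qquad
w_1(\tau)=-\int_\tau\e^{-\int_\tau^{\tau'}\rho}\rho N_2\,d\tau',
\]
where the integrals run along the first and the second path, respectively. The endpoints are fixed vertices, so the integrals are holomorphic in $\tau$. Let $\ell$ be the length of the path from $\tau$ to $\tau'$, measured by $|d\tau|$ or $|\rho\,d\tau|$, respectively. Then the exponential is at most $\e^{-c\ell}$ in modulus, and $|\tau/\tau'|\le1+\ell$. Thus both integral operators are bounded in the norm $\sup|\tau u(\tau)|$, uniformly in $R$ and $\eps$.

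By \eqref{quad}, $(N_1,N_2)$ at $(v,w_1)=0$ is bounded in this norm, uniformly for large $R$. On the ball of radius $L$, its Lipschitz constant is at most $C_L/R$. Choosing first $L$ and then $R$ large gives a contraction of the ball.
\end{proof}

\subsection{The splitting near $\mu_*$}
From now on we take $\arg\sigma\in[\frac\pi2,\frac{3\pi}2]$ on $T$.

\begin{proposition}\label{locsplit}
The limit $J$ exists and is non-zero. There are $r>0$, angles $\frac\pi2<\phi_-<\phi_+<\frac{3\pi}2$, and solutions $\zeta^s,\zeta^u$ of \eqref{sys} that are slow near every compact subset of
\[
T^s=T\cap\{0<|\sigma|\le r,\ \arg\sigma\le\phi_+\},\qquad T^u=T\cap\{0<|\sigma|\le r,\ \arg\sigma\ge\phi_-\},
\]
respectively. Uniformly on compact subsets of $T^s\cap T^u$,
\[
z^s-z^u=\eps^{\gamma+2\kappa}\e^{\sigma/\eps}\e^{\int_0^\mu g}\big(W+\kO(\eps^\gamma)\big),\qquad
w^s-w^u=\kO\big(|\eps^{\gamma+2\kappa}\e^{\sigma/\eps}|\big).
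\]
\end{proposition}
\begin{proof}
We take the solutions of Lemma~\ref{exist}. They are slow, since $1/\tau=\eps/\sigma$. Choose a closed sector inside $|\arg\sigma-\pi|<\phi_0$ containing no ray on which $\re(n_0X)=0$. We work in its part $\ell_0\le|\tau|\le\ell_1:=r_1/\eps$, with $\ell_0$ large and $r_1$ small.

\emph{The equation for the difference.} Cauchy's estimate on discs of radius $c|\tau|$ gives $v',w_1'=\kO(\tau^{-2})$ for both solutions. By \eqref{quad}, $R_j=k_j(x)/\tau+\kO(\tau^{-2})$ along them, where $k_j$ is holomorphic and independent of $\eps$. So \eqref{vw} shows that both solutions satisfy
\[
v=-k_1(x)/\tau+\kO(\tau^{-2}),\qquad w_1=-k_2(x)/\tau+\kO(\tau^{-2}).
\]
Put $(a,b)=(z_1^s-z_1^u,\;w_1^s-w_1^u)/E$. Subtract the equations \eqref{blow} for the two solutions, and use the mean value theorem in integral form and the formula for $E'/E$. This gives
\begin{equation}\label{ab}
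\begin{aligned}
a'&=\frac x\tau\Big[\big(k(x)+\kO(\tau^{-1})\big)a+\kO(1)\,b\Big],\\
b'&=\rho\Big[\big(1+\kO(\tau^{-1})+\kO(x)\big)b+\kO(\tau^{-1})\,a\Big].
\end{aligned}
\end{equation}
Here $k(x)/\tau$ is the leading part of $a_2(v^s+v^u)+\partial_{z_1}R_1$. The function $k$ is holomorphic near $0$ and independent of $\eps$.

\emph{Boundedness.} Fix a ray and parametrize it by $\ell=|\tau|$. The coefficient $\Lambda$ of $b$ in $db/d\ell$ satisfies $|\re\Lambda|\ge c|\rho|\ge8$ if $\ell_0$ is large and $r_1$ is small. At the two ends we have $|a(\ell_0)|+|b(\ell_0)|\le C$ and, for small $\eps$, $|b(\ell_1)|\le\e^{2\ell_1}$. Let $\varpi(\ell)=1+\e^{4\ell-2\ell_1}$, so that $0\le d\varpi/d\ell\le4\varpi$, and put $\|u\|=\sup|u|/\varpi$.

Integrate the equation for $b$ from $\ell_0$ if $\re\Lambda<0$, and from $\ell_1$ if $\re\Lambda>0$. In both cases $\|b\|\le C+C\|a\|$. Integrating the equation for $a$ from $\ell_0$, and using $\int_0^{\ell_1}|x|\,d\ell/\ell=qr_1^\gamma$, gives
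\[
\|a\|\le C+Cr_1^\gamma(\|a\|+\|b\|).
\]
The constants do not depend on $r_1$. So for small $r_1$ both norms are bounded, and $a,b=\kO(1)$ for $|\tau|\le\ell_1/2$.

\emph{Asymptotics.} Pass to a smaller sector $\phi_-\le\arg\sigma\le\phi_+$ and to $2\ell_0\le|\tau|\le\ell_1/4$, and put $r=r_1/4$. There $b'=\kO(1/\tau)$ by Cauchy's estimate, and so $b=\kO(1/\tau)$ by \eqref{ab}. Therefore $a'=xk(x)a/\tau+\kO(x\tau^{-2})$. The last term has integral $\kO(\eps^\gamma)$, because $|x|=(\eps|\tau|)^\gamma$ and $\gamma<1$. At $|\tau|=2\ell_0$, Lemma~\ref{ric} gives $a=S+\kO(\eps^\gamma)$. Since $d\tau/\tau=q\,dx/x$, we obtain $a=(S+\kO(\eps^\gamma))\exp(q\int_0^xk)$. Hence, on compact subsets of $T^s\cap T^u$,
\begin{equation}\label{dz}
z^s-z^u=xEa=\eps^{\gamma+2\kappa}\e^{\sigma/\eps}(-\sigma)^{-2\kappa}\e^{q\int_0^xk}\big(S+\kO(\eps^\gamma)\big).
\end{equation}
The bound on $w^s-w^u=x^2Eb$ also follows.

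It remains to identify $k$. By \eqref{ab}, the diagonal coefficient in the equation for $(z^s-z^u)'$ is
\[
\frac\gamma\tau+\frac{E'}E+\frac{xk}\tau+\kO(\tau^{-2})=1+\frac{xk-2\kappa}{\tau}+\kO(\tau^{-2}).
\]
Computed from \eqref{sys} at fixed $\mu$, the same coefficient is $1+\eps g/\lambda+\kO(\eps^2)$, since slow solutions equal $-\eps(F/\lambda,G/\nu)+\kO(\eps^2)$. Thus $g\,d\mu=qk\,dx-2\kappa\,d\sigma/\sigma$, and this identity extends to all of $T$ near $\mu_*$. Consequently $J$ exists, $J\ne0$, and $(-\sigma)^{-2\kappa}\e^{q\int_0^xk}=J\e^{\int_0^\mu g}$. As $W=SJ$, \eqref{dz} gives the result.
\end{proof}

\section{Continuation of approximate solutions}\label{global}
We now assume (N). Decrease $r$ so that $T\cap\{|\sigma|\le r\}$ does not meet the real axis. Let $\Sigma$ be $K$ with the set $T\cap\{|\sigma|<r/2\}$ and its mirror image removed, and apply Lemma~\ref{approx}. Let $c_0>0$ be a common exponential rate in parts (i)--(iii), where (ii) is applied to $\zeta^s$, $\zeta^u$ and their reflections $(w^*,z^*)$.

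Next fix $t>0$ with $3t<\min(c_0,h(0))$. We take $t$ so small that $\kL_t$ crosses the sector $\phi_-\le\arg\sigma\le\phi_+$ within $|\sigma|<r/2$. In this section and the next, all solutions are written in the coordinates \eqref{change} on a neighborhood of $K_t$, and we drop the tildes. In these coordinates $\zeta^0,\zeta^s,\zeta^u,\xi^a,\xi^r$ are $\kO(\eps^2)$. With $M=|\eps^{\gamma+2\kappa-2}|$, Proposition~\ref{locsplit} gives
\begin{equation}\label{locnf}
z^s-z^u=\eps^{\gamma+2\kappa-2}\e^{\sigma/\eps}\big(W+\kO(\eps^\gamma)\big),\qquad|\zeta^s-\zeta^u|\le CM\e^{-h/\eps}
\end{equation}
on $K_t\cap T^s\cap T^u$.

Let $D=d-\eps^{-1}A\,d\mu\wedge$ act on $\C^2$-valued differential forms on the real two-dimensional domain $\inte K$. On the first component, $D=\e^{\sigma/\eps}d\,\e^{-\sigma/\eps}$. On the second, $\sigma^*$ replaces $\sigma$. In particular, $D^2=0$. The \emph{defect} of a $C^1$ function $\zeta$ is the $1$-form
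\[
\omega(\zeta)=D\zeta-\eps H(\zeta,\mu,\eps)\,d\mu.
\]
It vanishes if and only if $\zeta$ is a holomorphic solution of \eqref{normal}.

\subsection{Gluing}
Let $\chi_1(|\sigma|)$ be a smooth cutoff on $T$ that equals $1$ for $|\sigma|\le r/2$ and $0$ for $|\sigma|\ge3r/4$. Let $\chi_2(\arg\sigma)$ be smooth and increase from $0$ to $1$ within $(\phi_-,\phi_+)$. On $T_t$ define
\[
\zeta^1=\chi_1\big((1-\chi_2)\zeta^s+\chi_2\zeta^u\big)+(1-\chi_1)\zeta^0 .
\]
Below the real axis, use the same formula with the reflected cutoffs and local solutions. Near the real axis, $\zeta^1=\zeta^0$. On $T_t$ we have
\begin{equation}\label{om1}
\omega(\zeta^1)=
\begin{cases}
(\zeta^u-\zeta^s)\,d\chi_2+\kO(\eps|\zeta^u-\zeta^s|)&\text{in }T^s\cap T^u\cap\{|\sigma|\le r/2\},\\
0&\text{elsewhere in }\{|\sigma|\le r/2\},\\
\kO(\e^{-3t/\eps})&\text{in }\{|\sigma|\ge r/2\},
\end{cases}
\end{equation}
and likewise below the real axis. The first derivatives of $\omega(\zeta^1)$ are exponentially small as well.

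Put $h_0=\min(h,2t)$. For $k\in\{h,h_0\}$ and a form $\vartheta$, let $\|\vartheta\|_k=\sup_{K_t}|\vartheta|\e^{k/\eps}$. By \eqref{locnf} and \eqref{om1},
\begin{equation}\label{start}
\|\omega(\zeta^1)\|_{h_0}\le CM .
\end{equation}
Our aim is to replace $h_0$ by $h$ in this estimate.

\subsection{A vector field}
The next lemma is the essential use of (N).

\begin{lemma}\label{field}
There are a smooth vector field $V$, compactly supported in $\{h>t\}$, and $s_0>0$ with the following property. If $\varphi_s$ is the flow of $V$ and $\Theta_s=\re\sigma\circ\varphi_s-\re\sigma$, then on $K_t$
\begin{equation}\label{theta}
\Theta_s\ge\max\{0,\;h-h\circ\varphi_s,\;h_0-h_0\circ\varphi_s\}\quad(s\ge0),\qquad
\Theta_{s_0}\ge h-h_0\circ\varphi_{s_0}.
\end{equation}
\end{lemma}
\begin{proof}
By (N) and symmetry, $1-\nu/\lambda\notin(-\infty,0]$ on a neighborhood of $\inte K\cap\{\im\mu\le0\}$. There we take
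\[
V=\lambda^{-1}(1-\nu/\lambda)^{-1/2},
\]
with the principal root. Both $\lambda V$ and $(\lambda-\nu)V=(1-\nu/\lambda)^{1/2}$ have positive real part. On $\inte T$ we take $V=1/\lambda$. A partition of unity gives a field on $\inte K$ with $\re(\lambda V)>0$ everywhere and $\re((\lambda-\nu)V)>0$ for $\im\mu\le0$. Multiply it by a nonnegative cutoff that is supported in $\{h>t\}$ and positive on $K_{2t}$.

Then $\re\sigma$ is nondecreasing along orbits. On the real axis, $\re((\lambda-\nu)V)=2\beta\im V$, so nonconstant orbits cross it transversally. The continuous function $\re\sigma+h$ equals $0$ above the real axis and $\re(\sigma-\sigma^*)$ below it. Since $(\sigma^*)'=\nu$, it is also nondecreasing along orbits. This proves the first two lower bounds for $\Theta_s$, and they imply the third.

On $K_{2t}$ we have $\re(\lambda V)\ge c$. Hence there is $s_0$ such that every orbit meets $\{h\le2t\}$ at some time $s\in[0,s_0]$. For this time, $\Theta_{s_0}\ge\Theta_s\ge h-2t$. Together with $\Theta_{s_0}\ge h-h\circ\varphi_{s_0}$, this gives the last inequality.
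\end{proof}

\subsection{The corrected approximate solution}
\begin{proposition}\label{correct}
There is a bounded $C^1$ function $\zeta^2$ on $K_t$, equal to $\zeta^1$ near $\partial K_t$, whose defect $\omega=(\omega_z,\omega_w)$ satisfies
\[
|\omega|\le CM\e^{-h/\eps}\quad\text{on }K_t,\qquad
\oint_{\partial T_t}\e^{-\sigma/\eps}\omega_z=\kO(\eps M).
\]
\end{proposition}
\begin{proof}
Let $\iota_V$ denote contraction with $V$. On the first component of a form $\vartheta$, define
\[
\kI\vartheta=-\int_0^{s_0}\e^{(\sigma-\sigma\circ\varphi_s)/\eps}\,\iota_V(\varphi_s)^*\vartheta\,ds,\qquad
\kR\vartheta=\e^{(\sigma-\sigma\circ\varphi_{s_0})/\eps}(\varphi_{s_0})^*\vartheta,
\]
where $(\varphi_s)^*$ is the pullback. On the second component, use $\sigma^*$ and the reflected field $V^*$. They also satisfy \eqref{theta}, since $h$ is symmetric. Cartan's formula, applied to $\e^{-\sigma/\eps}\vartheta$ and integrated over $[0,s_0]$, gives
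\begin{equation}\label{cartan}
\vartheta=D\kI\vartheta+\kI D\vartheta+\kR\vartheta
\end{equation}
for $C^1$ forms. The exponential factors have modulus $\e^{-\Theta_s/\eps}$, and the flow does not depend on $\eps$. So \eqref{theta} yields
\begin{equation}\label{bounds}
\|\kI\vartheta\|_{h_0}\le C\|\vartheta\|_{h_0},\qquad
\|\kI\vartheta\|_{h}\le C\|\vartheta\|_{h},\qquad
\|\kR\vartheta\|_{h}\le C\|\vartheta\|_{h_0}.
\end{equation}
Since $\Theta_s\geq0$, the operator $\kI$ is also uniformly bounded in the norm $\|\vartheta\|_{C^1_\eps}=\sup|\vartheta|+\eps\sup|\nabla\vartheta|$.

We look for $\zeta^2=\zeta^1+\eta$, where $\eta$ is a $C^1$ function supported in $\operatorname{supp}V\cup\operatorname{supp}V^*$ that solves
\begin{equation}\label{fix}
\eta=-\kI\vartheta(\eta),\qquad
\vartheta(\eta):=\omega(\zeta^1)-\eps\big(H(\zeta^1+\eta)-H(\zeta^1)\big)d\mu .
\end{equation}
In the $C^1_\eps$ norm, $\zeta^1$ and $\vartheta(0)$ tend to zero, and $\eta\mapsto\vartheta(\eta)$ has Lipschitz constant $\kO(\eps)$ on the unit ball. Hence \eqref{fix} has a solution in this ball. Write $\vartheta=\vartheta(\eta)$. By \eqref{start} and \eqref{bounds},
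\[
\|\vartheta\|_{h_0}\le CM+C\eps\|\eta\|_{h_0}\le CM+C\eps\|\vartheta\|_{h_0},
\]
so $\|\vartheta\|_{h_0}\le CM$.

Now $\vartheta=D\zeta^1-\eps H(\zeta^2)\,d\mu$. We have $D^2=0$, the function $H$ is holomorphic in $(\zeta,\mu)$, and $d\zeta^2\wedge d\mu=\omega\wedge d\mu$. Therefore
\begin{equation}\label{closed}
D\vartheta=-\eps\,\partial_\zeta H(\zeta^2)\,\omega\wedge d\mu .
\end{equation}
By \eqref{fix} and \eqref{cartan}, $\omega=D\eta+\vartheta=\kR\vartheta+\kI D\vartheta$. So \eqref{bounds} and \eqref{closed} give $\|\omega\|_h\le CM+C\eps\|\omega\|_h$. The norm $\|\omega\|_h$ is finite, because $\omega$ is continuous on $K_t$. This proves the first estimate.

The form $\e^{-\sigma/\eps}(\omega-\vartheta)_z=d(\e^{-\sigma/\eps}\eta_z)$ is exact. By Stokes' theorem,
\[
\oint_{\partial T_t}\e^{-\sigma/\eps}\omega_z=\int_{T_t}\e^{-\sigma/\eps}(D\vartheta)_z .
\]
On $T$ we have $|\e^{-\sigma/\eps}|=\e^{h/\eps}$, so the integrand is $\kO(\eps M)$ by \eqref{closed}.
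\end{proof}

\section{Computing the difference}\label{diff}
\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{geom}, $\re\int_0^{\mu_*}\lambda\,d\mu=h(0)>0$. On $[\mu_s^t,0]$, the function $u=\xi^a-\zeta^2$ satisfies
\begin{equation}\label{err}
Du=\kO(\eps|u|)\,d\mu-\omega .
\end{equation}
At $\mu_s^t$ we have $\zeta^2=\zeta^0$ and $h=t$. So $u(\mu_s^t)=\kO(\e^{-3t/\eps})=\kO(\eps M\e^{-h/\eps})$ by Lemma~\ref{approx}(iii). On the real axis, $\re\lambda=\re\nu=-h'$. Gronwall's inequality for $\e^{h/\eps}|u|$ and Proposition~\ref{correct} therefore give $|u|\le CM\e^{-h/\eps}$.

Insert this bound into the first component of \eqref{err}, multiply by $\e^{-\sigma/\eps}$, and integrate:
\[
\e^{-\sigma(0)/\eps}u_z(0)=-\int_{\mu_s^t}^0\e^{-\sigma/\eps}\omega_z+\kO(\eps M).
\]
The same argument applies to $\xi^r-\zeta^2$, with $\mu_u^t$ in place of $\mu_s^t$. Subtracting the two results and using Proposition~\ref{correct} again, we find
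\[
\e^{-\sigma(0)/\eps}(z^a-z^r)(0)=-\int_{\mu_s^t}^{\mu_u^t}\e^{-\sigma/\eps}\omega_z+\kO(\eps M)
=-\int_{\kL_t}\e^{-\sigma/\eps}\omega_z+\kO(\eps M).
\]
On $\kL_t$ we have $\omega=\omega(\zeta^1)$ and $h=t$. Moreover, $\int_{\kL_t}d\chi_2=1$. By \eqref{om1} and \eqref{locnf}, the right hand side equals
\[
\int_{\kL_t}\e^{-\sigma/\eps}(z^s-z^u)\,d\chi_2+\kO(\eps M)=\eps^{\gamma+2\kappa-2}\big(W+\kO(\eps^\gamma)\big).
\]
Finally, we return to the original coordinates. At $\mu=0$, \eqref{change} multiplies differences by $\eps^2(I+\kO(\eps))$, and we have shown that $|\xi^a-\xi^r|(0)\le CM\e^{-h(0)/\eps}$. Since $\sigma(0)=-\int_0^{\mu_*}\lambda\,d\mu$, this gives \eqref{formula}.
\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{secsharp}
We first find two arcs whose intersections with $\kL$ interlace. They give $\eps$-dependent perturbations with a large effect on the splitting. A category argument then produces a fixed perturbation.

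\subsection{Two arcs}
On $[\mu_s,\mu_u]$, the ratio $\lambda/\nu$ has modulus one and is real only at $0$, where it equals $-1$. The two halves of $\kL$ are compact analytic arcs, and $\lambda/\nu$ is not real at $\mu_s$ or $\mu_u$. So $\lambda/\nu$ is real at only finitely many points of $\partial T$.

Since (N) fails and $\lambda/\nu$ is an open map, it takes a value $\varrho>1$ in $\inte T$ that it does not take on $\partial T$. By the argument principle, the image of the positively oriented boundary crosses $(\varrho,\infty)$ from below to above. This happens at a point $\mu_1\in\kL\setminus\{\mu_s,\mu_*,\mu_u\}$, and $\rho=\nu/\lambda$ satisfies $0<\rho(\mu_1)<1$.

Put $N(\mu)=\int_{\mu_1}^\mu\nu(s)\,ds$, so that $dN=\rho\,d\sigma$. In the coordinates $(h,\im\sigma)$,
\[
\frac{\partial\re N}{\partial\im\sigma}=-\im\rho,\qquad
\frac{\partial\re N}{\partial h}=-\re\rho,\qquad
\frac{\partial\re(N-\sigma)}{\partial h}=1-\re\rho .
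\]
In the positive orientation of $\partial T$, $\im\sigma$ increases along $\kL$, and $-\im\rho$ changes from negative to positive at $\mu_1$. So $\re N|_{\kL}$ has a strict local minimum at $\mu_1$. By the third identity, $\re(N-\sigma)$ has a strict local minimum on $T$ at $\mu_1$, with value $0$.

By the first two identities, the orbit of $\dot\mu=-\overline{\nu(\mu)}$ starting at $\mu_1$ enters $\inte T$. Along it, $\re N$ decreases at the rate $|\nu|^2\ge c$. So it reaches $\partial T$ again, at a first point $\mu_2\ne\mu_1$. This point is not real, because $\im(-\overline\nu)=\beta>0$ on $[\mu_s,\mu_u]$. Thus $\mu_2\in\kL$.

Let $\kA_1$ be this orbit segment. Let $\kA_2$ be a small half-circle in $T$ around $\mu_1$, in the coordinate $\sigma$. It separates $\mu_1$ from $\mu_2$. Prolong both arcs at both ends by short segments transverse to $\kL$ that leave $K$. We can do this, first for $\kA_2$ and then for $\kA_1$, so that for some $L>0$
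\[
\re(N-\sigma)\ge2L\ \text{ on }\kA_2,\qquad\re N\le L\ \text{ on }\kA_1 .
\]

\subsection{A large first variation}
Set $E_1=\e^{(N-L)/\eps}$ and $E_2=\e^{(\sigma-N+2L)/\eps}$. Then $|E_j|\le1$ on $\kA_j$, and $\e^{-\sigma/\eps}E_1E_2=\e^{L/\eps}$. Also $\eps E_j'=\lambda_jE_j$, where $\lambda_1=\nu$ and $\lambda_2=\lambda-\nu$. Let $\mathcal U$ be a small neighborhood of $K$, symmetric in the real axis, whose closure avoids the four endpoints of the arcs. Define
\[
v_j(\mu)=\frac1{2\pi\ii}\int_{\kA_j}\frac{E_j(s)}{s-\mu}\,ds .
\]
This function jumps by $\pm E_j$ across $\kA_j$. It is $\kO(1/\eps)$ on $\mathcal U\setminus\kA_j$. To see this, subtract from $E_j(s)$ its value at the point of $\kA_j$ nearest to $\mu$, and use that $E_j$ has Lipschitz constant $\kO(1/\eps)$ on $\kA_j$. Integration by parts gives
\[
v_j'-\frac{\lambda_j}{\eps}v_j=-\frac1{2\pi\ii}\Big[\frac{E_j(s)}{s-\mu}\Big]_{\partial\kA_j}
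+\frac1{2\pi\ii\eps}\int_{\kA_j}\frac{\lambda_j(s)-\lambda_j(\mu)}{s-\mu}E_j(s)\,ds=:f_j(\mu).
\]
The right hand side shows that $f_j$ is holomorphic on all of $\mathcal U$ and is $\kO(1/\eps)$ there.

Let $\hat w$ be the holomorphic solution of $w'=\nu w/\eps+f_1$ on $T$ that equals $v_1$ on the real segment. It equals $v_1\pm E_1$ on the part of $T$ cut off by $\kA_1$, and $v_1$ on the rest. We move the contour to $\kL$, where $|\e^{-\sigma/\eps}|=1$:
\[
\int_{\mu_s}^{\mu_u}\e^{-\sigma/\eps}f_2\hat w\,d\mu=\pm\int_{\mu_1}^{\mu_2}\e^{-\sigma/\eps}E_1f_2\,d\mu+\kO(\eps^{-2}).
\]
Off $\kA_2$, the last integrand is $(\e^{-\sigma/\eps}E_1v_2)'$. The part of $\kL$ from $\mu_1$ to $\mu_2$ crosses $\kA_2$ exactly once, and the boundary terms at $\mu_1,\mu_2\in\kA_1$ are $\kO(1/\eps)$. The jump of $v_2$ therefore gives
\begin{equation}\label{big}
\int_{\mu_s}^{\mu_u}\e^{-\sigma/\eps}f_2\hat w\,d\mu=\pm\e^{L/\eps}+\kO(\eps^{-2}).
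\end{equation}

For $F_1,F_2\in H^\infty(\mathcal U)$, consider \eqref{sys} with $P=Q=0$, $F=F_1+F_2w$ and $G=F_1^*+F_2^*z$. Let $\Delta_0(F_1,F_2,\eps)$ be the difference at $\mu=0$ between the $z$-components of the solutions that vanish at $\mu_s$ and at $\mu_u$. It is real-linear in $F_1$. By Gronwall's inequality, it is bounded uniformly in $\eps$, and it differs from $\Delta(0,\eps)$ by $\kO(\e^{-h(0)/\eps})$. Variation of constants gives
\[
\frac{d}{ds}\Big|_{s=0}\Delta_0(f_1^*,sf_2,\eps)=\e^{\sigma(0)/\eps}\Big(\int_{\mu_s}^0\e^{-\sigma/\eps}f_2w_s\,d\mu+\int_0^{\mu_u}\e^{-\sigma/\eps}f_2w_u\,d\mu\Big),
\]
where $w_s$ and $w_u$ solve $w'=\nu w/\eps+f_1$ and vanish at $\mu_s$ and $\mu_u$, respectively. On the real segment they differ from $\hat w$ by $\kO(\eps^{-1}\e^{-h/\eps})$. So \eqref{big} implies, for all small $\eps$,
\begin{equation}\label{lower}
\sup_{\|F_1\|_\infty,\|F_2\|_\infty\le1}\Big|\frac{d}{ds}\Big|_{s=0}\Delta_0(F_1,sF_2,\eps)\Big|\ge C^{-1}\eps^2\e^{-(h(0)-L)/\eps}.
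\end{equation}

\subsection{A fixed perturbation}
We use the following consequence of the two-constants theorem. Suppose that a family of entire functions is locally bounded uniformly in $\eps$, and is $\kO(\e^{-b/\eps})$ on a fixed real interval, with $b>0$. Then it is $\kO(\e^{-b'/\eps})$ on every compact set, for every $b'<b$. Indeed, the harmonic measure of the interval in a large disc tends to $1$, locally uniformly, as the radius grows.

Fix $0<c<\min(L,h(0))$ and put $b=h(0)-c$. The sets
\[
\mathcal X_n=\big\{(F_1,F_2)\in H^\infty(\mathcal U)^2:\ |\Delta_0(F_1,F_2,\eps)|\le n\e^{-b/\eps}\text{ for all }0<\eps\le1\big\}
\]
are closed. Suppose that one of them contains a ball. By linearity, $\Delta_0=\kO(\e^{-b/\eps})$ uniformly for $\|F_1\|_\infty\le1$ and $F_2$ in a ball around some $F_2^0$.

Along any real line $F_2=F_2'+sF_2''$, the function $\Delta_0$ extends to an entire function of $s$, obtained by using the coefficient $F_2'^*+sF_2''^*$ in $G$. By Gronwall's inequality, this extension is locally bounded, uniformly in $\eps$ and for bounded $F_1,F_2',F_2''$. Apply the principle above to the lines $F_2^0+s(F_2-F_2^0)$ at $s=1$. It gives $\Delta_0=\kO(\e^{-b'/\eps})$ uniformly for $\|F_1\|_\infty,\|F_2\|_\infty\le1$, for every $b'<b$. Apply it again to the lines $sF_2$, and use Cauchy's estimate. Then the left hand side of \eqref{lower} is $\kO(\e^{-b'/\eps})$ for every $b'<b$. This contradicts \eqref{lower}, since $b>h(0)-L$.

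So each $\mathcal X_n$ is nowhere dense. By Baire's theorem, some pair with $F_1(\mu_*)\neq0$ lies in none of them. For this pair, $\e^{b/\eps}|\Delta(0,\eps)|$ is unbounded as $\eps\to0$. \qed

\section{Proof of Proposition~\ref{compare}}\label{seccompare}
(a) Between the endpoints of $\mathcal C_*$, the ratio $\lambda/\nu$ is real and non-zero, and it equals $-1$ at $0$. So it is negative there. By (B3), it is not real elsewhere in $\inte T$. On $(\mu_s,\mu_u)$ it has modulus one, so its only possible positive value is $1$. Suppose that this value is taken at $\mu_0$. Then $\log(\lambda/\nu)=\ii b(\mu-\mu_0)^j(1+o(1))$ with $b\in\R\setminus\{0\}$ and $j\ge1$. This function is real along a curve that enters $\inte T$ at the angle $\pi/(2j)$, which is a contradiction.

(b) Orient the curve so that $\re(\lambda\dot\mu)=\frac d{ds}\re\sigma(\mu(s))>0$. Since $\re\sigma^*(\mu(s))=\re\sigma(\mu(-s))$, we get $\re(\nu\dot\mu)<0$. Hence $\lambda/\nu$ is not positive.

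(c) Here $\mu_*=\ii/\lambda_0$ and $\sigma=\lambda_0(\mu-\mu_*)^2/2$. The set $\re\sigma=0$ consists of two lines, which meet the real axis at $\pm|\lambda_0|^{-1}$. So $T$ is a triangle, and $\alpha=\mu\re\lambda_0$. For $\im\mu>0$ we have $|\lambda/\nu|=|\mu-\mu_*|/|\mu-\overline{\mu_*}|<1$. On the real side of $T$ we have $\beta=1-\mu\im\lambda_0>0$. Thus (N) holds.

(d) The only zero of $\lambda$ is $\mu_*=\ii$. As $n\to\infty$, $\lambda\to\mu-\ii$ locally uniformly on $\im\mu>-\frac12$. Hence $\kL$ exists, and its two halves converge in $C^1$ to the segments from $\ii$ to $\pm1$. Also $\alpha(0)=0$, while $\alpha'\to1$ and $\beta\to1$ on the real segment. This proves the first claim. Near $T$,
\[
\frac\lambda\nu=(1+o(1))\,\frac{\mu-\ii}{\mu+\ii}\exp(-\delta_n\e^{-\ii n\mu}).
\]

Let $\delta_n=\e^{-n/2}$ and $\mu=\ii/2+s/n$. Then $\lambda/\nu\to-\frac13\exp(-\e^{-\ii s})$, locally uniformly in $s$. The limit takes the value $2$, so (N) fails for large $n$ by Hurwitz's theorem.

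Let $\delta_n=50\e^{-n}$. Then $|\delta_n\e^{-\ii n\mu}|\le50$ on $T$, so $|\lambda/\nu|<1$ on the part of $T$ in a fixed small disc around $\ii$. On the rest of $T$, $\lambda/\nu$ tends uniformly to $(\mu-\ii)/(\mu+\ii)$, which has nonpositive real part on the closed unit disc. So (N) holds. For $\mu=\ii+s/n$ we have $n\lambda/\nu\to\frac s{2\ii}\exp(-50\e^{-\ii s})$. Along the segment from $s=-\ii$ to $s=\frac12-\ii$, the argument of this limit increases by more than $50\e^{-1}\sin\frac12>2\pi$. Hence $\lambda/\nu$ takes a positive value in $\inte T$. \qed

\section{Proofs of Corollaries~\ref{cases} and \ref{delay}}\label{seccor}
\begin{proof}[Proof of Corollary~\ref{cases}]
In cases (I) and (II), $\sigma/\lambda\sim\gamma(\mu-\mu_*)$. Along the bisector, $(-\sigma)^\gamma\sim(\gamma|\lambda_0|)^\gamma|\mu-\mu_*|$. So $a_0=\gamma\e^{\ii\theta_*}F_0(\gamma|\lambda_0|)^{-\gamma}$. In case (I), $a_2=0$ and $g=\partial_zF$. In general,
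\begin{equation}\label{kappa}
\kappa=\lim_{\mu\to\mu_*}\frac{\sigma F\,\partial_z^2P}{2\lambda^2}.
\end{equation}
This gives the stated value in case (II), where we also use $\Gamma(1-\kappa)\Gamma(\frac12-\kappa)=4^\kappa\sqrt\pi\,\Gamma(1-2\kappa)$. In case (III), $\kappa=-\frac16$ by Lemma~\ref{fold}. Hence $a_0\neq0$, and $\Gamma(\frac76)\Gamma(\frac56)=\frac\pi3$ gives $W=6\ii a_0J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{delay}]
We have $\xi^r=\kO(\eps)$ on $[0,\mu_+]$ for some $\mu_+>\mu_u$, and we may assume $\alpha>0$ on $(0,\mu_+]$. As long as $|\Delta|\le\delta$ on this interval, \eqref{sys} gives
\begin{equation}\label{log}
\eps\frac{d}{d\mu}\log|\Delta|=\alpha(\mu)+\kO(\eps+|\Delta|).
\end{equation}
By \eqref{formula} and a continuity argument, $|\Delta|\le\eps$ on $[0,\mu_u/2]$. Beyond $\mu_u/2$, and for small $\delta$, \eqref{log} gives $\eps|\Delta|'\ge c|\Delta|$. So $\eps^{-1}\int|\Delta|\,d\mu=\kO(1)$ as long as $|\Delta|\le\delta$. Integrating \eqref{log} from $0$ and using $W\neq0$, we get
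\[
\log|\Delta(\mu,\eps)|=\frac1\eps\int_{\mu_u}^\mu\alpha(s)\,ds+(\gamma+2\re\kappa)\log\eps+\kO(1).
\]
Therefore $|\Delta|$ reaches $\delta$ before $\mu_+$, and $\int_{\mu_u}^{\mu_\delta}\alpha\,ds=(\gamma+2\re\kappa)\eps\log(1/\eps)+\kO(\eps)$. The result follows, since $\alpha(\mu_u)>0$.
\end{proof}

\appendix
\section{A normal form at a fold}\label{app}
Consider a real-analytic system $\eps\,du/d\mu=\Phi(u,\mu,\eps)$ with $u\in\R^2$. Let $u=u_0(\mu)$ be a critical manifold that is real for real $\mu$, continuous on $K$, and holomorphic near $K\setminus\{\mu_*,\overline{\mu_*}\}$. Suppose that $\Phi$ is holomorphic near its graph over $K$. Suppose also that the eigenvalues $\lambda$ and $\nu=\lambda^*$ of $\partial_u\Phi(u_0(\mu),\mu,0)$ are distinct on $K$, and that $\lambda(\mu_*)=0$.

Let $e_0$ and $l_0$ be right and left null vectors at $\mu_*$, with $l_0e_0=1$. As in \cite{N26}, the fold is \emph{nondegenerate} if, at $(u_0(\mu_*),\mu_*,0)$,
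\[
l_0\,\partial_\mu\Phi\neq0,\qquad b_0:=\tfrac12\,l_0\,\partial_u^2\Phi[e_0,e_0]\ne0 .
\]

\begin{lemma}\label{fold}
At a nondegenerate fold, an affine change of the fast variables, independent of $\eps$, brings the system into the form \eqref{sys}. The new system is holomorphic as required in (H1), it satisfies (H2) with $(p,q)=(2,3)$, and $\kappa=-\frac16$.
\end{lemma}
\begin{proof}
By the implicit function theorem, the zeros of $\Phi(\cdot,\cdot,0)$ near the fold form a holomorphic curve parametrized by $s=l_0(u-u_0(\mu_*))$. On it, $\mu-\mu_*=-b_0s^2/(l_0\partial_\mu\Phi)+\kO(s^3)$. So $u_0$, $\lambda$, $\nu$ and the spectral projection $\Pi$ belonging to $\lambda$ are holomorphic in $y=(\mu-\mu_*)^{1/2}$, and for some $c_1\neq0$
\[
u_0=u_0(\mu_*)+c_1y\,e_0+\kO(y^2),\qquad\lambda=2b_0c_1y+\kO(y^2).
\]
The corresponding statements at $\overline{\mu_*}$ follow by symmetry.

Solving $de=[d\Pi,\Pi]e$ with $e(\mu_*)=e_0$ gives a nonvanishing eigenvector $e(\mu)$ for $\lambda$ on $K$. This is Kato's parallel transport. The vector $e$ is holomorphic away from $\mu_*$ and $\overline{\mu_*}$, and holomorphic in the local square roots at these points. Put $u=u_0+ze+we^*$. This gives \eqref{sys}, with $P$ and $Q$ holomorphic in $y$. The only singular terms in $F$ and $G$ come from the $\mu$-derivatives of $u_0$, $e$ and $e^*$, and they have at most simple poles in $y$. So (H2) holds.

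Finally, $F(0,0,\mu,0)=-c_1/(2y)+\kO(1)$, $\partial_z^2P\to2b_0$, and $\sigma=\frac43b_0c_1y^3+\kO(y^4)$. Inserting these into \eqref{kappa} gives $\kappa=-\frac16$.
\end{proof}

\end{document}
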